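\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hz}{H^*_{\Zt}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE \bf The equivariant Orlik-Solomon algebra\\[2pt]
by deletion and restriction}
\bigskip

{\small
\begin{quote}
\noindent {\em Abstract.}
Proudfoot found generators and relations for the mod $2$ cohomology of a
complexified real arrangement complement, taken equivariantly with respect to
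conjugation. We prove his theorem by a single induction on the number of
hyperplanes. The completeness of the relations comes down to the fact that a
convex set which misses a hyperplane lies on one side of it. We use no earlier
result about arrangements, and no spectral sequence or localization theorem.
The mod $2$ Orlik-Solomon presentation for a real arrangement, on which the
original proof depends, becomes a corollary.
\end{quote}
}

\section{Introduction}\label{intro}

Fix nonconstant affine functions $\omega_1,\ldots,\omega_n$ on $\R^d$, and
write
$$H_i=\{\omega_i=0\},\qquad H_i^+=\{\omega_i>0\},\qquad H_i^-=\{\omega_i<0\}.$$
The hyperplanes $H_i$ form a real arrangement $\A$. Each $\omega_i$ extends to
a complex affine function on $\C^d$, and we denote by $\M(\A)\subseteq\C^d$ the
set on which none of these functions vanishes. Complex conjugation makes
$\M(\A)$ a $\Zt$-space. All cohomology in this paper has coefficients in the
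field $\Zt$.

\begin{definition}
Following \cite{Pr}, we put $A_2(\A;\Zt)=\hz(\M(\A))$, and call this ring the
{\em equivariant Orlik-Solomon algebra} of $\A$.
\end{definition}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 3.1]{Pr}}]\label{main}
We have $A_2(\A;\Zt)\cong\Zt[e_1,\ldots,e_n,x]/\J$, with all variables in
degree $1$, for the ideal $\J$ with generators
\begin{align*}
1)\quad& e_i(x-e_i),\\
2)\quad& \prod_{i\in S^+}e_i\prod_{j\in S^-}(x-e_j),\\
3)\quad& x^{-1}\Big(\prod_{i\in S^+}e_i\prod_{j\in S^-}(x-e_j)
-\prod_{i\in S^+}(x-e_i)\prod_{j\in S^-}e_j\Big).
\end{align*}
In the first family, $1\leq i\leq n$. In the second, $(S^+,S^-)$ is any pair of
subsets of $\{1,\ldots,n\}$ with
$\bigcap_{i\in S^+}H_i^+\cap\bigcap_{j\in S^-}H_j^-=\emptyset$. In the third,
we require in addition that $\bigcap_{i\in S^+\cup S^-}H_i\neq\emptyset$.
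\end{theorem}

The proof in \cite{Pr} starts from the Orlik-Solomon presentation of the
ordinary cohomology of $\M(\A)$ \cite{OS}. A theorem of Borel \cite{Bo} on the
collapse of a spectral sequence then gives generators for the equivariant
cohomology and shows that it is free over $\Zt[x]$. Once the relations have
been verified, one identifies the reduction of $\J$ modulo $x$ with the
Orlik-Solomon ideal, and rules out further relations by considering one of
minimal degree. Moseley \cite{Mo} and Dorpalen-Barry, Proudfoot, and Wang
\cite{DPW} proved analogous theorems for a circle action on a related space.
They too study ordinary cohomology first and then pass to equivariant
cohomology, and their presentations rest on no-broken-circuit sets.

The Orlik-Solomon theorem can itself be proved by induction, deleting a
hyperplane and restricting to it \cite[\S 5.4]{OT}; a brief derivation from the
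long exact sequence of local cohomology was given by Jozsa and Rice \cite{JR}.
We show that, if such an induction is carried out in equivariant cohomology
from the start, then none of the later stages is needed. The generators of $\J$
are indexed by empty intersections of half-spaces, and these are especially
easy to lift from a hyperplane to the ambient space. In particular, the proof
never mentions circuits, and it involves no dimension count and no comparison
with a second presentation.

Several of the ingredients are borrowed. The exact sequence of Lemma
\ref{sequence} and the diagram chase which follows it are equivariant forms of
the classical ones in \cite{OT}. Varchenko and Gel$'$fand \cite{VG} have a
similar sequence for functions on the set of chambers. The check that the
relations hold (Lemma \ref{hold}) is Proudfoot's argument, which we include in
full. What we add is Lemma \ref{lift}, and the observation that it closes the
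induction.

Section \ref{EC} records the topology that we use, and Section \ref{proof}
contains the whole proof. In Section \ref{special} we deduce the presentations
of Orlik-Solomon and Varchenko-Gel$'$fand with coefficients in $\Zt$, and in
Section \ref{examples} we illustrate the inductive step.

\section{Equivariant cohomology}\label{EC}

For a $\Zt$-space $X$, put $X_{\Zt}=(X\times S^\infty)/\Zt$ and
$\hz(X)=H^*(X_{\Zt})$. This is an algebra over
$\hz(pt)=H^*(\R P^\infty)=\Zt[x]$. It is invariant under equivariant homotopy,
and a cover by two invariant open sets gives a Mayer-Vietoris sequence. We will
apply two further facts about ordinary cohomology to spaces of the form
$X_{\Zt}$.
\begin{itemize}
\item[(A)] If open sets $W_1,\ldots,W_k$ cover a space $W$, and
$\alpha_i\in H^*(W)$ restricts to zero on $W_i$, then
$\alpha_1\cdots\alpha_k=0$. Indeed, $\alpha_i$ lifts to $H^*(W,W_i)$, so the
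product lifts to $H^*(W,W)=0$.
\item[(B)] If $E\to B$ is a bundle of punctured discs, and $c\in H^1(E)$ is
nonzero on every fiber, then $H^*(E)$ is a free $H^*(B)$-module with basis
$1,c$. This is a case of the Leray-Hirsch theorem \cite[Theorem 4D.1]{Ha}.
\end{itemize}
The generators $e_i$ will all be pulled back from the following class.

\begin{example}\label{cstar}
Let $L\subseteq\C^*\times\C$ be the real line bundle on $\C^*$ whose fiber over
$z$ is $\R\sqrt{-z}$. Conjugation of both coordinates preserves $L$, so we
obtain a line bundle on $(\C^*)_{\Zt}$. Let $y\in H^1_{\Zt}(\C^*)$ be its first
Stiefel-Whitney class.\footnote{The equivariant section $z\mapsto z-|z|$ of $L$
vanishes transversely along the positive real axis $\R^+$, so $y$ is the class
called $[\R^+]$ in \cite{Pr}.}
Over a circle centered at the origin, $L$ is a M\"obius band, so $y$ is nonzero
in the ordinary cohomology of that circle.

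Conjugation acts trivially on the fiber $\R$ over $-1$, and by a sign on the
fiber $\sqrt{-1}\,\R$ over $1$. Thus $y$ restricts to $0$ at $-1$ and to $x$ at
$1$. The slit plane $\C^*\setminus\R^{\pm}$ contracts equivariantly to $\mp1$
along straight lines. Hence
$$y\text{ vanishes on }\C^*\setminus\R^+\qquad\text{and}\qquad
x-y\text{ vanishes on }\C^*\setminus\R^-.$$
\end{example}

\section{The presentation}\label{proof}

To make restriction to a hyperplane painless, we let
$\A=(\omega_1,\ldots,\omega_n)$ be any list of real affine functions on an
affine subspace $V\subseteq\R^d$. The functions may be constant or repeated,
and $V$ may be empty. We define $H_i,H_i^\pm\subseteq V$ and
$\M=\M(\A)\subseteq V_\C$ as before, where $V_\C$ is the complex affine span of
$V$.

Let $P=\Zt[e_1,\ldots,e_n,x]$, and write $e_i^+=e_i$ and $e_i^-=x-e_i$. For a
pair $\s=(S^+,S^-)$ of subsets of $\{1,\ldots,n\}$, put $-\s=(S^-,S^+)$ and
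\begin{align*}
U_\s&=\bigcap_{i\in S^+}H_i^+\cap\bigcap_{j\in S^-}H_j^-,
& H_\s&=\bigcap_{i\in S^+\cup S^-}H_i,\\
m_\s&=\prod_{i\in S^+}e_i^+\prod_{j\in S^-}e_j^-,
& f_\s&=x^{-1}(m_\s+m_{-\s}).
\end{align*}
An intersection of no sets means $V$. Since we are in characteristic $2$, we
have $e_i^+\equiv e_i^-$ modulo $x$, so $f_\s$ is a polynomial. In this
notation,
$$\J=\big\langle m_\s\mid U_\s=\emptyset\big\rangle
+\big\langle f_\s\mid U_\s=\emptyset\neq H_\s\big\rangle.$$
We allow $S^+$ and $S^-$ to overlap, so that the first family of Theorem
\ref{main} arises from $\s=(\{i\},\{i\})$.\footnote{If $i\in S^+\cap S^-$, then
$m_\s$ and $f_\s$ are multiples of $e_i(x-e_i)$. It therefore makes no
difference whether overlaps are allowed in Theorem \ref{main}.}
Let
$$\phi:P\to\hz(\M)$$
be the $\Zt[x]$-algebra map taking $e_i$ to the pullback of $y$ along
$\omega_i:\M\to\C^*$. The following statement contains Theorem \ref{main}.

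\begin{theorem}\label{strong}
The map $\phi$ is surjective with kernel $\J$, and $\hz(\M)$ is free over
$\Zt[x]$.
\end{theorem}

We begin with the validity of the relations.

\begin{lemma}\label{hold}
If $U_\s=\emptyset$, then $\phi(m_\s)=0$. If also $H_\s\neq\emptyset$, then
$x\,\phi(f_\s)=0$.
\end{lemma}

\begin{proof}
By Example \ref{cstar}, $\phi(e_i^\pm)$ vanishes on the invariant open set
$\{z\in\M\mid\omega_i(z)\notin\R^\pm\}$. The open sets attached to the factors
of $m_\s$ cover $\M$, because a point outside all of them would have its real
part in $U_\s$. So $\phi(m_\s)=0$ by (A). Reflection through a point of $H_\s$
exchanges $U_\s$ and $U_{-\s}$. If there is such a point, then
$\phi(m_{-\s})=0$ as well, and $xf_\s=m_\s+m_{-\s}$ maps to zero.
\end{proof}

Now suppose that $n\geq1$. The {\em deletion} $\A'$ is the list
$(\omega_1,\ldots,\omega_{n-1})$ on $V$, and the {\em restriction} $\A''$ is
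the same list on $H_n$. We mark the associated objects with one or two primes.
Thus $\phi'$ and $\phi''$ have the same domain
$P'=\Zt[e_1,\ldots,e_{n-1},x]$, we have $\J'\subseteq\J$, and
$\M'=\M\sqcup\M''$. For $a\in P'$, the class $\phi'(a)$ restricts to $\phi(a)$
on $\M$ and to $\phi''(a)$ on $\M''$.

The next lemma says that every relation for $\A''$ is the coefficient of $e_n$
in a relation for $\A$.

\begin{lemma}\label{lift}
We have $e_n\J''\subseteq\J+P'$.
\end{lemma}

\begin{proof}
Since $\J+P'$ is a $P'$-module, it is enough to treat the generators of $\J''$.
These come from pairs $\s=(S^+,S^-)$ of subsets of $\{1,\ldots,n-1\}$ with
$U_\s\cap H_n=\emptyset$. They are $m_\s$ and, if $H_\s\cap H_n\neq\emptyset$,
also $f_\s$.

The convex set $U_\s$ misses $H_n$, so it misses $H_n^\eps$ for some sign
$\eps$. Form $\tau$ from $\s$ by adding $n$ to $S^\eps$. Then
$U_\tau=\emptyset$ and $H_\tau=H_\s\cap H_n$. Hence $m_\tau\in\J$, and
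$f_\tau\in\J$ whenever $H_\s\cap H_n\neq\emptyset$. Since
$m_{-\tau}=(x+e_n^\eps)m_{-\s}$, we have
\begin{equation}\label{key}
m_\tau=e_n^\eps\,m_\s\qquad\text{and}\qquad f_\tau=e_n^\eps f_\s+m_{-\s}.
\end{equation}
As $e_n^\eps$ is $e_n$ or $e_n+x$, these differ from $e_nm_\s$ and $e_nf_\s$ by
elements of $P'$.
\end{proof}

Taking the coefficient of $e_n$ also has a topological meaning.

\begin{lemma}\label{sequence}
If $\omega_n$ is not identically zero, there is an exact sequence of
$\Zt[x]$-modules
$$\cdots\to H^k_{\Zt}(\M')\to H^k_{\Zt}(\M)\overset{\rho}{\to}
H^{k-1}_{\Zt}(\M'')\to H^{k+1}_{\Zt}(\M')\to\cdots$$
in which the first map is restriction, and
\begin{equation}\label{residue}
\rho\big(\phi(a+e_nb)\big)=\phi''(b)\qquad\text{for all }a,b\in P'.
\end{equation}
\end{lemma}

\begin{proof}
If $\omega_n$ is constant, then $\M=\M'$ and $\M''=\emptyset$, and we take
$\rho=0$. Otherwise, choose real affine coordinates in which
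$V_\C=(H_n)_\C\times\C$ and $\omega_n(z,t)=t$. For $z\in\M''$, let $r(z)>0$ be
the smaller of $1$ and the distance from $(z,0)$ to $V_\C\setminus\M'$. The
tube
$$N=\{(z,t)\mid z\in\M'',\ |t|<r(z)\}$$
is an invariant open subset of $\M'$. After rescaling $t$, it is the product of
$\M''$ with a disc, and $N\cap\M$ is the product of $\M''$ with a punctured
disc. In particular, $\hz(N)\cong\hz(\M'')$ by restriction, with inverse given
by the projection.

By Example \ref{cstar}, the class $\phi(e_n)$ is nonzero on each fiber of
$(N\cap\M)_{\Zt}\to(\M'')_{\Zt}$. So (B) gives
$$\hz(N\cap\M)=\hz(\M'')\oplus\phi(e_n)\,\hz(\M''),$$
and $\hz(N)$ maps isomorphically onto the first summand. Canceling these two
terms in the Mayer-Vietoris sequence of $\M'=\M\cup N$ leaves the required
sequence, where $\rho$ restricts a class to $N\cap\M$ and takes the coefficient
of $\phi(e_n)$. The classes $\phi(a)$ and $\phi(b)$ extend over $\M'$, so their
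restrictions to $N\cap\M$ are the elements $\phi''(a)$ and $\phi''(b)$ of the
first summand. This gives \eqref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
If $V$ is empty or some $\omega_i$ is identically zero, then $\M=\emptyset$ and
$\J=P$, since $m_{(\emptyset,\emptyset)}=1$ and $f_{(\{i\},\emptyset)}=1$. We
may exclude these cases. If $n=0$, then $\J=0$ and $\M=V_\C$ contracts
equivariantly to a point. So let $n\geq1$, and assume the theorem for $\A'$ and
$\A''$.

Since $\phi''$ is surjective, \eqref{residue} shows that $\rho\circ\phi$ is
surjective. Lemma \ref{sequence} therefore gives a short exact sequence
$$0\to\hz(\M')\to\hz(\M)\overset{\rho}{\to}H^{*-1}_{\Zt}(\M'')\to0.$$
The image of $\phi$ maps onto the right-hand term and contains the left-hand
term, which is $\phi'(P')$. Hence $\phi$ is surjective. The outer terms are
free over $\Zt[x]$, so the middle one is too, and Lemma \ref{hold} now shows
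that $\J\subseteq\ker\phi$.

Conversely, let $g\in\ker\phi$. Using the relation $e_n(x-e_n)$, write
$g\equiv a+e_nb$ modulo $\J$, with $a,b\in P'$. By \eqref{residue} we have
$\phi''(b)=0$, so $b\in\J''$. By Lemma \ref{lift}, $g$ is then congruent modulo
$\J$ to some $c\in P'$. The class $\phi'(c)$ restricts to $\phi(c)=0$, so it is
zero by the short exact sequence. Thus $c\in\J'\subseteq\J$, and $g\in\J$.
\end{proof}

\section{Specializations}\label{special}

We return to the setting of Section \ref{intro} and give $x$ the values $0$ and
$1$. For $S\subseteq\{1,\ldots,n\}$, write $e_S=\prod_{i\in S}e_i$ and
$\partial e_S=\sum_{i\in S}e_{S\setminus\{i\}}$.

\begin{corollary}[\cite{OS,OT}]
The ring $H^*(\M(\A))$ is the quotient of $\Zt[e_1,\ldots,e_n]$ by the squares
$e_i^2$, the monomials $e_S$ for which $\bigcap_{i\in S}H_i$ is empty, and the
elements $\partial e_S$ for which it is nonempty of codimension less than
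$|S|$.
\end{corollary}

\begin{proof}
Multiplication by $x$ is injective on $\hz(\M)$, so the Gysin sequence of the
double cover $\M\times S^\infty\to\M_{\Zt}$ gives
$H^*(\M)\cong P/(\J+\langle x\rangle)$. If $S=S^+\sqcup S^-$, then setting
$x=0$ takes $m_\s$ to $e_S$ and $f_\s$ to $\partial e_S$.

A set $S$ admits such a splitting with $U_\s=\emptyset$ exactly when the linear
parts of $(\omega_i)_{i\in S}$ are dependent. Indeed, if they are independent,
then these functions map $\R^d$ onto $\R^S$. If they are dependent, then some
nontrivial combination $\sum_{i\in S}c_i\omega_i$ is a nonpositive constant,
and we may take $S^+=\{i\in S\mid c_i\geq0\}$. Dependence means that
$\bigcap_{i\in S}H_i$ is either empty or of codimension less than $|S|$. In the
second case the relation $e_S$ is redundant, being equal to $e_i\,\partial e_S$
modulo $e_i^2$ for any $i\in S$.
\end{proof}

\begin{corollary}[\cite{VG,Pr}]
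The ring $A_2(\A;\Zt)/\langle x-1\rangle$ is isomorphic to the ring of
$\Zt$-valued functions on the chambers of $\A$.
\end{corollary}

\begin{proof}
When $x=1$, the quotient of $P$ by the first family is the ring of functions on
$\{+,-\}^n$, and $m_\s$ is the indicator function of the sign vectors which
agree with $\s$. Dividing by the second family removes exactly those sign
vectors which belong to no chamber. The third family is now redundant, because
$f_\s=m_\s+m_{-\s}$ and $U_{-\s}$ is empty whenever $U_\s=\emptyset\neq H_\s$.
\end{proof}

\section{Examples}\label{examples}

We follow Lemma \ref{lift} through two arrangements of three lines. In both,
$\omega_1$ and $\omega_2$ are the coordinates on $\R^2$, and
$\s=(\{1,2\},\emptyset)$. The open positive quadrant $U_\s$ will miss $H_3$ and
lie in $H_3^+$, so that $\eps=-$ and $\tau=(\{1,2\},\{3\})$.

\begin{example}
Let $\omega_3=\omega_1+\omega_2+1$. The restriction consists of two distinct
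points on a line, and has the relation $m_\s=e_1e_2$. This lifts to
$m_\tau=e_1e_2(x-e_3)$, which generates $\J$ together with the first family.
\end{example}

\begin{example}
Let $\omega_3=\omega_1+\omega_2$. The two points on $H_3$ now coincide, and the
restriction acquires the linear relation $f_\s=e_1+e_2+x$. By \eqref{key}, this
lifts to
$$f_\tau=(x+e_3)(e_1+e_2+x)+(x+e_1)(x+e_2)=e_1e_2+e_1e_3+e_2e_3+xe_3.$$
At $x=0$ we obtain the familiar Orlik-Solomon relation of three concurrent
lines.
\end{example}

\end{document}
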